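\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\l{\mathfrak l}
\def\p{\mathfrak p}\def\t{\mathfrak t}\def\z{\mathfrak z}
\def\m{\mathfrak m}\def\fa{\mathfrak a}\def\fc{\mathfrak c}
\def\fP{\mathfrak P}\def\sl{\mathfrak{sl}}
\def\C{\mathbb C}\def\O{\mathbb O}\def\Z{\mathbb Z}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cO{\mathcal O}
\def\cW{\mathcal W}\def\cV{\mathcal V}
\def\tO{\widetilde{\O}}\def\tS{\widetilde\Sigma}\def\eps{\varepsilon}
\def\ab{\mathrm{ab}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Spec}{Spec}

\title{Rigid Losev--Premet ideals in enveloping algebras of simple Lie algebras}
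\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Losev--Premet ideal of $U(\g)$ is a primitive ideal attached to a one-dimensional module for a finite $W$-algebra. Goodwin, Topley and Westaway proved that in classical types all such ideals are induced from rigid nilpotent orbits. We determine, for every simple $\g$, the Losev--Premet ideals that are not induced from Losev--Premet ideals of proper Levi subalgebras. Apart from those attached to rigid orbits there are exactly nine: three known ones in types $F_4$ and $E_6$, none in type $E_7$, and six in type $E_8$. It follows that the theorem of Goodwin, Topley and Westaway extends to all nilpotent orbits with exactly eight exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex reductive Lie algebra with adjoint group $G$. Let $e\in\g$ be nilpotent, with orbit $\O$ and component group $\Gamma=G^e/(G^e)^\circ$. By work of Losev \cite{LoQS,LoFD}, the primitive ideals of $U(\g)$ with associated variety $\overline\O$ correspond to the $\Gamma$-orbits of finite dimensional simple modules for the finite $W$-algebra $U(\g,e)$. The ideals coming from one-dimensional modules are completely prime, and are called \emph{Losev--Premet ideals} in \cite{GTW}. The multiplicity of such an ideal is the size of its $\Gamma$-orbit.

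Parabolic induction preserves this class of ideals. We call a Losev--Premet ideal \emph{rigid} if it is not induced from a Losev--Premet ideal of a proper Levi subalgebra. Every Losev--Premet ideal is induced from a rigid one, so the problem is to find the rigid ones.

If $\O$ is rigid, then so are its Losev--Premet ideals. There is one of them, except for six orbits where there are two \cite{PT,PrMF,PS}. For induced $\O$ the following is known. Premet and Topley \cite{PT} showed that no ideal of multiplicity one is rigid, leaving aside seven orbits in exceptional types. Goodwin, Topley and Westaway \cite[Theorem~1.1]{GTW}, using \cite{To}, showed that in classical types no Losev--Premet ideal is rigid. Brown and Goodwin \cite{BG} settled types $G_2$, $F_4$ and $E_6$ by computer, and found three rigid ideals. Whether non-induced ideals of this kind exist in types $E_7$ and $E_8$ is left open in \cite{GTW}. Induction in positive characteristic is studied in \cite{GTW2}.

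Our main theorem completes the classification.

\begin{theorem}\label{T:main}
Let $\g$ be simple and let $\O$ be an induced nilpotent orbit. There is a rigid Losev--Premet ideal with associated variety $\overline\O$ if and only if $(\g,\O)$ is listed below. The table gives the number of such ideals and their multiplicities.
\[
\begin{array}{c|ccccc}
\g&F_4&E_6&E_8&E_8&E_8\\
\O&C_3(a_1)&A_3+A_1&E_6(a_3)+A_1&D_6(a_2)&E_7(a_5)\\ \hline
\text{number}&2&1&2&2&2\\
\text{multiplicities}&1,2&1&1,2&1,2&1,3
\end{array}
\]
The three ideals of multiplicity one in type $E_8$ are not induced from any primitive ideal of a proper Levi subalgebra.
\end{theorem}

The first two columns are due to \cite{BG}; our contribution is types $E_7$ and $E_8$. We do not decide whether the ideals of multiplicity $2$ and $3$ can be induced from ideals outside the Losev--Premet class. The theorem gives the exact range of validity of \cite[Theorem~1.1]{GTW}.

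\begin{cor}\label{C:main}
Let $\g$ be simple. The following are equivalent.
\begin{enumerate}
\item[(a)] Every Losev--Premet ideal with associated variety $\overline\O$ is induced from a Losev--Premet ideal attached to a rigid orbit in a Levi subalgebra.
\item[(b)] $(\g,\O)$ is not listed in Theorem~\ref{T:main}, and is none of $(E_7,D_6(a_2))$, $(E_8,E_7(a_2))$ and $(E_8,D_7(a_1))$.
\end{enumerate}
\end{cor}

Seven of these eight exceptions are the orbits left aside in \cite{PT}. The eighth is $D_7(a_1)$.

We outline the proof. Let $\cE(\g,e)$ be the variety of one-dimensional $U(\g,e)$-modules. We first show that rigid ideals correspond to isolated points of $\cE(\g,e)$. To exclude isolated points we follow Topley \cite{To} in studying the largest Poisson commutative quotient of the ring of functions on the Slodowy slice. In place of his Yangian presentations, we obtain quadratic relations in this ring from the orbits of codimension two in $\overline\O$. The local invariants involved are Poisson traces in the sense of Etingof and Schedler \cite{ES}.

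Four induced orbits in the special piece of $E_8(a_7)$ need another method. Starting from a slice computed by Fu, Juteau, Levy and Sommers \cite{FJLS2}, we identify their one-dimensional modules with deformed Calogero--Moser operators, of the kind studied in \cite{CFV,SV,Fe}. We use published tables, some of them obtained by computer, but no new machine calculation.

In \S\ref{S:prelim} we make the reduction to isolated points. The quadratic relations are constructed in \S\ref{S:quad} and applied in \S\ref{S:cases}. The special piece of $E_8(a_7)$ is treated in \S\ref{S:CM}, and \S\ref{S:proof} completes the proof.

\section{Finite $W$-algebras, parabolic induction and the Katsylo scheme}\label{S:prelim}

\subsection{Parabolic induction}
Let $\t$ be a Cartan subalgebra and $W$ the Weyl group. The central character map $\cE(\g,e)\to\t^*/W$ is finite \cite{PrCQ}. Let $\p=\l\oplus\mathfrak u$ be a parabolic subalgebra, and let $\O$ be induced from the orbit $\O_0$ of $e_0\in\l$. Losev \cite[\S6]{LoPI} constructs a dimension preserving functor $\Phi$ from finite dimensional $U(\l,e_0)$-modules to $U(\g,e)$-modules. It is compatible with the induction $\Ind_\p^\g$ of ideals, and gives a finite morphism
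\[
\Phi:\cE(\l,e_0)=\cE([\l,\l],e_0)\times\z(\l)^*\longrightarrow\cE(\g,e).
\]

\begin{lemma}\label{L:generic}
Suppose that all integral roots of $\lambda\in\t^*$ are roots of $\l$. Then $\Ind_\p^\g$ is a bijection between the Losev--Premet ideals of $U(\l)$ and of $U(\g)$ with central character $\lambda$.
\end{lemma}

\begin{proof}
For primitive ideals this is standard, see \cite{Ja}. Both sets consist of annihilators of simple modules with highest weight in the integral Weyl group orbit of $\lambda$. These modules remain simple under induction, and equality of their annihilators depends only on the integral root system and the singular roots.

It remains to show that if the simple module $M_0$ corresponds to such an ideal $I_0$ of $U(\l)$, then $\Phi(M_0)$ is simple. The ideal $\Ind_\p^\g I_0$ is the kernel of the map from $U(\g)$ to the global sections of a sheaf $\cD(I_0)$ on $G/P$, of differential operators with coefficients in $U(\l)/I_0$. This sheaf is a quotient of the direct image of a sheaf of twisted differential operators on $G/B$. We may conjugate the twist by the Weyl group of $\l$, so by hypothesis we may take it dominant. The Beilinson--Bernstein vanishing theorem then shows that $U(\g)\to H^0(\cD(I_0))$ is onto.

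The functor $\Phi$ is obtained by completing this map at a point of $G\times^P(\overline\O_0+\mathfrak u)$ above $e$ and splitting off a Weyl algebra \cite[\S6]{LoPI}. The moment map is finite \'etale over $\O$, so the completed global sections map onto the completed stalk. Hence $U(\g,e)\to\operatorname{End}M_0$ is onto.
\end{proof}

\begin{prop}\label{P:comp}
Let $\g$ be semisimple.
\begin{enumerate}
\item[(a)] A Losev--Premet ideal is rigid if and only if it comes from an isolated point of $\cE(\g,e)$.
\item[(b)] If $M_0$ is isolated in $\cE([\l,\l],e_0)$, then $\Phi(M_0\times\z(\l)^*)$ is an irreducible component of $\cE(\g,e)$ of dimension $\dim\z(\l)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Induced points are not isolated, because $\Phi$ is finite; this was observed in \cite{BG}. Conversely, only countably many weights have an integral root system of full rank. So by Lemma~\ref{L:generic} all but countably many points lie in the closed set $\bigcup\Gamma\cdot\Phi(\cE(\l,e_0))$, a finite union over proper parabolic subalgebras and orbits. This set therefore contains every component of positive dimension.

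(b) Choose $\nu\in\z(\l)^*$ so that the central character $\lambda$ of $(M_0,\nu)$ satisfies the hypothesis of Lemma~\ref{L:generic}. That hypothesis is open in the classical topology. Let $M_k\to\Phi(M_0,\nu)$. For large $k$ the ideal of $M_k$ is induced from that of a one-dimensional module $N_k$, with central characters tending to $\lambda$. Finite maps are proper, so a subsequence of $N_k$ converges. By the injectivity in Lemma~\ref{L:generic}, the limit is conjugate to $(M_0,\nu)$. As $M_0$ is isolated, it follows that $\Gamma\cdot\Phi(M_0\times\z(\l)^*)$ is a neighbourhood of $\Phi(M_0,\nu)$.
\end{proof}

\subsection{The Katsylo scheme}
From now on $\g$ is simple. Let $S$ be the Slodowy slice at $e$. We give $\C[S]=S(\g^e)$ the Kazhdan grading, in which $\g^e(i)$ has degree $i+2$. The linear part of the Poisson bracket is the Lie bracket of $\g^e$. Let $R$ be the quotient of $\C[S]$ by the ideal generated by all Poisson brackets, and call $K=\Spec R$ the \emph{Katsylo scheme}. The algebra $\gr U(\g,e)^\ab$ is a quotient of $R$.

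As a set, $K$ is the intersection of $S$ with the sheets containing $e$. These sheets correspond to the rigid induction data $(\l,\O_0)$ for $\O$, and $\dim\z(\l)$ is called the rank of the sheet. By \cite{Ka}, they also correspond to the $\Gamma$-orbits of components of $K$, with rank equal to dimension. Moreover, two points of $K$ in one sheet are $G$-conjugate only if they are $\Gamma$-conjugate.

Let $\m$ be the graded maximal ideal of $R$. Then $\m/\m^2=\fc:=\g^e/[\g^e,\g^e]$, so we may write $R=S(\fc)/J$, equivariantly for $\Gamma$ and the grading. Let $J_2\subseteq S^2(\fc)$ be the space of quadratic parts of elements of $J$.

\begin{lemma}\label{L:crit}
Let $\O$ be induced. Then $\cE(\g,e)$ has no isolated point if either
\begin{enumerate}
\item[(a)] $R$ is reduced; or
\item[(b)] for some $d\ge1$, the nilradical of $R$ is a cyclic module over a quotient of $R$ with $d$ algebra generators, $\cE(\g,e)$ has a component of dimension $d$, and no sheet containing $e$ has rank $d$.
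\end{enumerate}
\end{lemma}

\begin{proof}
Each rigid datum $(\l,\O_0)$ gives a component of $\cE(\g,e)$, by \cite{PrMF} and Proposition~\ref{P:comp}. Its asymptotic cone lies in $K$ and maps onto the image of $\z(\l)$ in $\t/W$. The Levi subalgebras of distinct rigid data admit no inclusions \cite[Theorem~3.1, Remark~3.4]{GTW}, so this cone contains a component of $K$ from the same sheet. Hence the union $\cE_0$ of the $\Gamma$-translates of these components has asymptotic cone $K_{\rm red}$.

Let $\bar R=\gr U(\g,e)^\ab$, with nilradical $N$. We have shown that $\bar R/N=\C[K_{\rm red}]$, which has no nonzero finite dimensional ideal. In case (a), $N=0$. In case (b), the ideal of $\cE_0$ has support of dimension at least $d$, and its associated graded ideal lies in $N$. So $N$ is free of rank one over a polynomial ring in $d$ variables. In both cases $\bar R$ has no nonzero finite dimensional ideal, and hence neither has $U(\g,e)^\ab$.
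\end{proof}

\begin{lemma}\label{L:degen}
Let $Q$ be the quotient of $S(\fc)$ by the ideal generated by a $\Gamma$-stable subspace of $J_2$. Suppose that $Q$ is reduced. Suppose also that, for each $d$, the number of $\Gamma$-orbits of $d$-dimensional components of $\Spec Q$ equals the number $k_d$ of sheets of rank $d$ containing $e$. Then $R$ is reduced.
\end{lemma}

\begin{proof}
The $\m$-adic associated graded ring $\gr_\m R$ is a quotient of $Q$. Let $K_d$ be the reduced union of the components of $K$ of dimension at least $d$. We show by descending induction that its tangent cone contains all components of $\Spec Q$ of dimension at least $d$.

Let $N$ be the ideal of $K_{d+1}$ in $\C[K_d]$. By induction, $\gr N$ is a subquotient of the ideal of $Q$ vanishing on the components of dimension greater than $d$. So its $d$-dimensional support cycle is at most the sum of the $d$-dimensional components of $\Spec Q$. But $N$ has a $\Gamma$-stable filtration with $k_d$ subquotients of dimension $d$, so this cycle is a sum of $k_d$ nonzero effective invariant cycles. Thus all those components occur.

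It follows that $\gr_\m R=Q$, so $R$ is reduced.
\end{proof}

\section{Quadratic relations from surface slices}\label{S:quad}

\subsection{Local classes}\label{ss:local}
Let $\tO=G/(G^e)^\circ$ and $X=\Spec\C[\tO]$. The variety $X$ is finite over $\overline\O$ and has symplectic singularities, so it is Cohen--Macaulay (see \cite{LoOM}).

Let $e'$ lie in an orbit $\O'$ of codimension two in $\overline\O$, with Slodowy slice $S'$ and reductive centralizer $C'$. A \emph{surface slice} at $\O'$ is a connected component $\tS$ of the preimage of $S'$ in $X$. It is a quotient of $\C^2$ by a finite subgroup of $\mathrm{SL}_2$, and linear functions on $\C^2$ have degree $1$. We write $\Sigma$ for its image in $S'$, $\fa\subseteq\C[S']$ for the ideal of $\Sigma$, and $\tS^\circ\subseteq\tO$ for the complement of the origin. The residue pairing identifies $H^1(\tS^\circ,\cO)$ with the graded dual of $\C[\tS]$, and Hamiltonian vector fields are skew-adjoint for this pairing.

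Let $A$ be a local Artinian quotient of $R$ supported at $e$. The centralizer in $\g\otimes A$ of the tautological point of $K(A)$ is a direct summand. So the identity component of its stabilizer in $G_A$ is smooth, and the quotient $\tO_A$ is a symplectic deformation of $\tO$ with a moment map. Taking the preimage of $S'$ gives a symplectic deformation $\tS^\circ_A$ of $\tS^\circ$, with a Poisson map to $S'$.

In particular each $\xi\in\fc^*$ gives a deformation over $\C[\eps]/(\eps^2)$, on which $a\in\fa$ pulls back to $\eps\varphi_\xi(a)$. The map
\[
\varphi_\xi:\fa\to\C[\tS]
\]
is a homomorphism of Poisson $\C[S']$-modules. It is differentiation along $\xi$, viewed as a $G$-invariant normal vector field on $\tO$. We say that $\xi$ has degree $\delta$ if it is dual to the degree $\delta$ part of $\fc$; then $\varphi_\xi$ lowers degrees by $\delta$. If the deformation of $\tS^\circ$ is trivial, an equivariant trivialization extends $\varphi_\xi$ to a derivation $\C[S']\to\C[\tS]$ of both product and bracket. This derivation is nonzero if $\xi\ne0$.

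The part of $\fc^*$ of degree greater than $2$ is $\operatorname{Hom}((G^e)^\circ,\mathbb G_a)=H^1(\tO,\cO)^G$. For $\xi$ in this part, let $\eta_\xi\in\C[\tS]^*$ be the restriction of its class to $\tS^\circ$. For $\xi$ of degree $2$ put $\eta_\xi=0$. If $\xi$ has degree $\delta$, then $\eta_\xi$ vanishes outside degree $\delta-4$. For $b\in\C[\tS]$ we write $\eta(b)\in\fc$ for the linear form $\xi\mapsto\eta_\xi(b)$.

\begin{prop}\label{P:local}
\begin{enumerate}
\item[(a)] Up to a universal sign, the deformation of $\tS^\circ$ given by $\xi$ is glued by the Hamiltonian vector field of a cocycle representing $\eta_\xi$.
\item[(b)] Choose one surface slice for each $G$-orbit of codimension two in $X$. Then $\xi\mapsto(\eta_\xi)$ maps the part of $\fc^*$ of degree greater than $2$ isomorphically onto
\[
\bigoplus_{\tS}\Big(\big(\C[\tS]/\{\C[\Sigma],\C[\tS]\}\big)^*\Big)^{\operatorname{Stab}_{C'}(\tS)}.
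\]
\item[(c)] For $a\in\fa$ and $b\in\C[\tS]$, the quadratic form $\xi\mapsto\eta_\xi(\{\varphi_\xi(a),b\})$ lies in $J_2$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Trivialize the $\mathbb G_a$-torsor of $\xi$ on open sets $U_i$, with transition functions $\theta_{ij}$. The action of $\g$ on the torsor gives cocycles $\beta_i:\g\to\cO(U_i)$ which restrict to $\xi$ on stabilizers. If $\pi$ is the moment map, then $\beta_i-\beta_j=\pm\{\theta_{ij},\pi\}$. The maps $\pi+\eps\beta_i$ are Poisson with normal derivative $\xi$. So they trivialize the deformation of $\tO$ over $U_i$, with transition Hamiltonians $\pm\theta_{ij}$. In each chart the deformed slice is moved back to $\tS^\circ$ by a Hamiltonian vanishing on $\tS^\circ$, which gives the claim. In degree $2$ the same argument applies with line bundles, and these are torsion on $\tS^\circ$.

(b) The boundary $X\setminus\tO$ is a union of orbits of even codimension. As $X$ is affine and Cohen--Macaulay,
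\[
H^1(\tO,\cO)=\bigoplus_ZH^0(Z,\mathcal H^2_Z(\cO_X)),
\]
where $Z$ runs over the orbits of codimension two. Near the origin of $\tS$, the local Poisson decomposition $\g\cong\O'\times S'$ gives $X\cong Z\times\tS$. By the Leibniz rule, a local section is $\g$-invariant if and only if it commutes with all functions on $\g$. This means that it is constant along $Z$ and commutes with $\C[\Sigma]$. Such sections form a local system on $Z$, and the $G$-invariant sections are the invariants of the stabilizer.

(c) Take $A=R/\m^3$, and dual bases $y_i$ of $\fc$ and $\xi_i$ of $\fc^*$. The pullback of $a$ is a global function on $\tS_A^\circ$, congruent to $\sum y_i\varphi_{\xi_i}(a)$ modulo $\m^2$. By (a), the obstruction to the existence of such a function is $\sum y_iy_j\{\eta_{\xi_j},\varphi_{\xi_i}(a)\}$. So this sum is zero in $\m^2/\m^3\otimes H^1(\tS^\circ,\cO)$. Now pair it with $b$.
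\end{proof}

We also use Namikawa's universal Poisson deformation of $X$, or of $X/\Gamma$; see \cite{Na}, \cite{LoOM} and \cite{LMM}. Its base is an affine space $\fP/W_X$. Here $\fP$ is the sum of $H^2$ of the smooth locus and, for each leaf of codimension two, the monodromy invariants in the Cartan space of its Kleinian singularity. The group $W_X$ is the product of the corresponding Weyl groups, and the surface slices deform according to these summands.

This deformation has a moment map. The space $\fP$ is identified with the centre of a Levi subalgebra, compatibly with the maps to $\t/W$. Intersecting with $S$ gives a graded map $\fP/W_X\to K$. It is a closed embedding, since a first order deformation is determined by its restriction to the open orbit.

\subsection{Slices with a torus action}
We write a surface of type $A_{m-1}$ as $xy=z^m$, with
\[
\deg z=2,\quad\deg x=\deg y=m,\qquad\{z,x\}=x,\quad\{z,y\}=-y,\quad\{x,y\}=-mz^{m-1}.
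\]
Suppose that a one-dimensional torus $T\subseteq C'$ acts nontrivially on $\Sigma$, with kernel $\langle\gamma\rangle$ of order $w$. Then the normalization of $\Sigma$ has type $A_{n-1}$ for some $n$. We take $e\in\Sigma$ on the $x$-axis, so that the loop in $T\cdot e$ generates the local fundamental group. If $\gamma$ has order $d$ in $\Gamma$, it follows that $\tS$ is $xy=z^m$ with $m=n/d$, and that $x$ has $T$-weight $w/d$.

\begin{lemma}\label{L:torus}
Suppose that $d\in\{2,3\}$ and that all weights of $T$ on $\g$ are at most $w$. Then $\eta(z^j)\cdot(1-\gamma)\fc\subseteq J_2$ for all $j\ge m-1$.
\end{lemma}

\begin{proof}
Any $a\in\g^{e'}\subseteq\C[S']$ of weight $w/d$ lies in $\fa$, and $\varphi_\xi(a)=x\sum_i\ell_{a,i}(\xi)z^i$. The forms $\ell_{a,i}$ all lie in one nontrivial eigenspace $\fc^\omega$ of $\gamma$.

We claim that the $\ell_{a,0}$ span $\fc^\omega$. Let $\xi\ne0$ be homogeneous in the dual eigenspace. It is a nonzero vector of $T_eS'/T_e\Sigma$. So $\varphi_\xi(a)$ is nonzero at $e$ for some homogeneous $a\in\g^{e'}$ of weight congruent to $w/d$ modulo $w$. Then
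\begin{equation}\label{e:axis}
\varphi_\xi(a)\in\C^\times x^k,\qquad k\equiv1\pmod d,
\end{equation}
and $a$ has weight $kw/d$. The hypothesis forces $k=1$, which proves the claim.

We have $\{x,yz^i\}=-(m+i)z^{m+i-1}$. So Proposition~\ref{P:local}(c), with $b=yz^{j-m+1}$, gives an element of $J_2$ of the form $\ell_{a,0}\,\eta(z^j)+\sum_{i>0}c_i\ell_{a,i}\,\eta(z^{j+i})$ with $c_i\in\C$. Descending induction on $j$ gives $\eta(z^j)\fc^\omega\subseteq J_2$. If $d=3$, exchange $x$ and $y$ for the other eigenspace.
\end{proof}

\section{The Katsylo scheme in types $E_7$ and $E_8$}\label{S:cases}

\subsection{Orbits lying in several sheets}
There are $25$ such orbits in types $E_7$ and $E_8$ \cite{dGE}. Two of them, $E_7(a_5)$ and $E_8(a_7)$ in $E_8$, are treated in \S\ref{S:CM}. Table~\ref{tab} lists the others. The degrees of $\fc$ are taken from \cite{dG}, the ranks from \cite{dGE}, and $c_\Gamma=\dim\fc^\Gamma$ from \cite{PT}. For these orbits $K^\Gamma$ is an affine space of dimension $c_\Gamma$, by \cite[Theorem~4]{PT}.

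\begin{table}[ht]
\small
\[
\begin{array}{c|c|c|l|c|l|l}
\g&\O&\Gamma&\text{degrees of }\fc&c_\Gamma&\text{ranks}&\O'\\ \hline
E_7&A_3+A_2&S_2&2,4&1&1,1&D_4(a_1)+A_1\\
&A_4&S_2&2,4,8&2&2,2&(A_3+A_2)^\dagger\\
&E_6(a_3)&S_2&4^3&2&2,2&(A_5)'\\
&E_7(a_4)&S_2&4^4&3&3,2&D_6(a_1),\ (D_5+A_1)^\dagger\\
&E_6(a_1)&S_2&2,4,6,8,12&3&3,4&E_7(a_4)^*\\
&E_7(a_3)&S_2&4^2,6,8,10,12&4&4,5&D_6\\
&D_4(a_1)&S_3&4^3&1&1,1&(A_3+A_1)'\\
&E_7(a_5)&S_3&4^6&2&2,3,3&D_6(a_2)\\ \hline
E_8&A_3+A_2&S_2&2,4&1&1,1&D_4(a_1)+A_1\\
&E_6(a_3)&S_2&4^3&2&2,2&A_5\\
&E_7(a_4)&S_2&4^3&2&2,2&D_6(a_1)\\
&E_6(a_1)&S_2&4,6,8,12&3&3,3&E_7(a_4)^*\\
&D_5+A_2&S_2&2,4^2&2&2,1&E_7(a_4),\ (A_6+A_1)^\dagger\\
&D_7(a_2)&S_2&2,4,8&2&2,2&(D_5+A_2)^\dagger\\
&D_7(a_1)&S_2&2,4^2,8&3&3,2&E_7(a_3)\\
&E_8(a_5)&S_2&4^3,12^2&3&3,4&D_7^\dagger\\
&E_8(b_4)&S_2&4^2,6,8,12&4&4,3&E_7(a_1),\ E_8(a_5)^*\\
&E_8(a_4)&S_2&4,6,8,10,12,16&4&4,5&E_8(b_4)^*\\
&E_8(a_3)&S_2&4^2,10,12,16,18,24&5&5,6&E_7\\
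&D_4(a_1)&S_3&4^3&1&1,1&A_3+A_1\\
&E_8(b_6)&S_3&4^4,6&2&2,2,1&A_7^\dagger,\ (E_6(a_1)+A_1)^\dagger\\
&E_8(a_6)&S_3&4^3,8^3&2&2,3,3&D_7(a_1)^\dagger\\
&E_8(b_5)&S_3&4^4,8^2,12&3&3,4,4&E_7(a_2)
\end{array}
\]
\caption{Orbits in several sheets. Numerical exponents are multiplicities.}\label{tab}
\end{table}

The last column lists the orbits of codimension two that we use. Those marked $*$ are dealt with in \S\ref{ss:D}. For the others we use Sommers' description of $\Gamma$ \cite{So}. Its conjugacy classes correspond to the pseudo-Levi subalgebras in which $e$ is distinguished, and the trivial class corresponds to the Levi subalgebra. The labels of $e$ below are from his tables.

For an unmarked $\O'$, the orbit $\O$ has a non-Levi label $\O'+A_1$. Thus $e=e'+e_\alpha$, with $e_\alpha$ in a root $\sl_2$ in $\operatorname{Lie}C'$. We take $\Sigma$ to be $e'$ plus the nilpotent cone of this $\sl_2$, and $T$ its coroot torus. Then $n=w=d=2$, and the weights of $T$ are at most $2$.

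For $\O'$ marked $\dagger$, let $T$ be the centre of the maximal Levi subalgebra $\l\ni e'$ shown below, and let $\gamma\in T$ have order $w$. Then $e$ has the stated label in $\g^\gamma$, and we take $\Sigma$ to be the slice inside $\g^\gamma$. The largest weight of $T$ is the coefficient of the omitted node in the highest root.
\[
\small
\begin{array}{c|c|c|c|ccc|c}
\g&\O'&\l&e\in\g^\gamma&n&w&d&\text{largest weight}\\ \hline
E_7&A_3+A_2&A_3+A_2+A_1&2A_3&4&4&2&4\\
&D_5+A_1&D_5+A_1&D_6(a_1)+A_1&2&2&2&2\\ \hline
E_8&D_5+A_2&D_5+A_2&D_5+A_3&4&4&2&4\\
&D_7&D_7&D_8(a_1)&2&2&2&2\\
&D_7(a_1)&D_7&D_8(a_2)&4&2&2&2\\
&E_6(a_1)+A_1&E_6+A_1&E_6(a_1)+A_2&3&3&3&3\\
&A_6+A_1&A_6+A_1&E_7(a_4)+A_1&2&2&2&4\\
&A_7&A_7&D_8(a_3)&2&2&2&3
\end{array}
\]
In the last two rows $T$ is the coroot torus of $\operatorname{Lie}C'\cong\sl_2$.

For each of these slices, marked $\dagger$ or unmarked, put $s_\Sigma=\eta(1)$ if $n\le3$ and $s_\Sigma=\eta(z^2)$ if $n=4$. The form $s_\Sigma$ is $\gamma$-invariant.

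\begin{lemma}\label{L:A}
We have $s_\Sigma\ne0$ and $s_\Sigma\cdot(1-\gamma)\fc\subseteq J_2$.
\end{lemma}

\begin{proof}
The coefficient of $1$, or of $z^2$ if $n=4$, vanishes on $\{\C[\Sigma],\C[\tS]\}$ and is invariant under the stabilizer of $\tS$. So $s_\Sigma\neq0$ by Proposition~\ref{P:local}(b). The inclusion is Lemma~\ref{L:torus}, except in the last two rows. There we must consider $k=3$ in \eqref{e:axis}, so that $a$ has weight $3$ and degree $\delta+3$, where $\delta=\deg\xi$. Write $V(i)$ for the simple $\sl_2$-module of highest weight $i$.

For $\O'=A_6+A_1$, the weight $3$ space is $V(1)\otimes V(6)$ under the $\sl_2$ of $e'$, so $\delta\in\{4,6\}$. But the degree $4$ part of $\fc$ is spanned by the two invariant forms $s_\Sigma$, and there is no degree $6$ part. So $k=3$ does not occur.

For $\O'=A_7$, the spaces of weights $1,2,3$ are $\Lambda^3V$, $\Lambda^2V^*$ and $V$, with $V=V(7)$. The bracket of the first two is contraction. Thus $\delta=6$, and $a$ is the highest vector $v_0$ of a basis $v_0,\dots,v_7$ with $e'v_i=v_{i-1}$. Write $v_{ijk}=v_i\wedge v_j\wedge v_k$. The elements
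\[
b=v_{036}-2v_{045}-v_{126}+v_{135}-v_{234},\qquad b'(v_i,v_j)=(-1)^i\delta_{i+j,9}
\]
are killed by $e'$, and their contraction is $-3v_0$. As $b$ has degree $5$, we have $\varphi_\xi(b)=0$, so $\varphi_\xi(\{b,b'\})=0$. Now $a$ is a multiple of $\{b,b'\}$ plus decomposable monomials, each with a factor of weight $\pm1$. So $\varphi_\xi$ of one such factor is nonzero at $e$. This factor satisfies \eqref{e:axis} with $k=1$, as required.
\end{proof}

\subsection{Slices of type $D$}\label{ss:D}
Consider the four entries marked $*$. By \cite{FJLS}, the surface $S'\cap\overline\O$ is normal and irreducible, and the component group $S_2$ of $C'$ acts by a diagram involution. The type is $D_5$ for $\O=E_8(a_4)$, where we put $m=6$, and $D_4$ otherwise, where we put $m=4$. The only other orbit of codimension two is $E_7(a_1)$, for $\O=E_8(b_4)$. There $\eta_\xi$ is $\sl_2$-invariant, so it vanishes unless $\xi$ has degree $4$.

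The Poisson traces on $\Sigma$ fixed by the involution have degrees $0,4,\dots,2m$. By Proposition~\ref{P:local}(b) and Table~\ref{tab}, the anti-invariant part $\fc^-$ is therefore the part in degrees $2$, $6$ and $10$. For $\xi$ of degree $6$ we have $\eta_\xi\ne0$, so $\tS$ has a function of degree $2$. Hence $\tS$ is the double cover $xy=z^m$. The generator of $\Gamma$ exchanges $x$ and $y$ and negates $z$, and $\C[\Sigma]$ is generated by
\[
A=z^2,\qquad B=x+y,\qquad C=\tfrac12\{A,B\}=z(x-y).
\]
On any surface $xy=f(z)$ the same formulas give
\begin{equation}\label{e:D}
\{C,B\}=B^2-4f-2zf'.
\end{equation}
Put $s_\Sigma=\eta(x^2+y^2)$, an invariant form of degree $2m+4$.

\begin{lemma}\label{L:D}
We have $s_\Sigma\ne0$ and $s_\Sigma\cdot\fc^-\subseteq J_2$.
\end{lemma}

\begin{proof}
The degree $2m$ part of $\C[\Sigma]$ is spanned by $x^2+y^2$, $z^m$, and one of $\{A,C\}$, $\{A^2,B\}$. By \eqref{e:D}, $x^2+y^2-(2m+2)z^m$ is a bracket. So $s_\Sigma\neq0$.

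Let $\xi\ne0$ be anti-invariant of degree $\delta$, with dual coordinate $t$. It suffices to find a homogeneous $a\in\fa$ with $\varphi_\xi(a)=z$. Indeed, all the functionals $\eta$ vanish above degree $2m$, so Proposition~\ref{P:local}(c) with $b=x^2-y^2$ then gives $2ts_\Sigma\in J_2$. We lift $A$ and $B$ to homogeneous elements of $\C[S']$, and put $C=\frac12\{A,B\}$.

\smallskip\noindent
\emph{Case $\delta=2m-2$.} An anti-invariant functional in degree $2m-6$ which kills $x-y=\{z,B\}$ is unique up to a scalar. So after scaling $\xi$, its deformation is $xy=z^m+\eps z$. The pullbacks of $A$ and $B$ are $z^2$ and $x+y$, since their degrees are less than $\delta$. By \eqref{e:D}, $a=\{C,B\}-B^2+(2m+4)A^{m/2}$ lies in $\fa$ and $\varphi_\xi(a)=-6z$.

\smallskip
There remain $\delta=6$ for $E_8(a_4)$, and $\delta=2$ for $E_6(a_1)$ in $E_7$. For these we use the universal deformation of $X$. The monodromy fixes $z$, because it fixes the class of degree $6$. So $W_X=S_m$, and $\fP$ is $\{(a_1,\dots,a_m):\sum a_i=0\}$, with an extra coordinate $t$ in type $E_7$. The slice deforms to $xy=\prod(z-a_i)$. Elements of $\C[S']$ pull back to polynomials in $x,y,z,t$ and the power sums $p_k=\sum a_i^k$.

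Over the wall $\fP'=\{a_1=a_2\}$ there is a singular point $x=y=0$, $z=a_1$. It defines an $S_{m-2}$-invariant finite map from $\fP'$ to the Katsylo scheme $K'$ of $e'$. By dimension, the image is the fixed locus of the component group in $K'$. This is an affine space, and belongs to the sheet with Levi subalgebra $\l'$ of type $A_2+2A_1$. Comparing images in $\t/W$ identifies $\fP'$ with $\z(\l')$. By \cite{Ka} the map is then the quotient by $N=N_W(\l')/W(\l')$, so $\C[S']$ restricts onto $\C[\fP']^N$. By \cite{Ho}, $N$ is a reflection group of type $A_1+B_3$ in $E_8$, and of type $3A_1$ in $E_7$.

\smallskip\noindent
\emph{Case $E_8(a_4)$, $\delta=6$.} The subgroup $S_4$ lies in the factor $W(B_3)=S_4\times\{\pm1\}$, so
\[
\sum_{i=3}^6(a_i+z/2)^4=p_4+2p_3z+\tfrac32p_2z^2-\tfrac{39}4z^4
\]
is $N$-invariant. Lift it to $a\in\C[S']$ of degree $8$. As $z,p_2,p_3,p_4$ are independent on $\fP'$, the pullback of $a$ is the right hand side plus a multiple of $z(x-y)$. Its derivative in the direction of $p_3$ is $2z$, while those of $A$ and $C$ vanish. Subtracting a combination of $A^2$ and $C$ gives the required element of $\fa$.

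\smallskip\noindent
\emph{Case $E_6(a_1)$ in $E_7$, $\delta=2$.} Since $e'$ is distinguished, Table~\ref{tab} shows that $\C[S']$ is Poisson generated by four elements of degree $4$. Three are $C'$-invariant and one is anti-invariant. The last vanishes on $\fP'$, so it pulls back to a multiple of $x+y$. The multiple is nonzero because $C'$ acts nontrivially on $\Sigma$. So the pullbacks of degree $4$ are spanned by $x+y$ and the basic invariants of $N$. These invariants are $(a_3-a_4)^2=2p_2-8z^2$ and the squares of two linear forms in $t,z$. One of the squares involves $tz$, since $\varphi_\xi\ne0$. Removing its $z^2$ term by means of $2p_2-8z^2$ gives the required element of $\fa$.
\end{proof}

\subsection{The reduced cases}

\begin{prop}\label{P:reduced}
The ring $R$ is reduced for every orbit in Table~\ref{tab} other than $D_7(a_1)$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{L:degen} to the relations of Lemmas~\ref{L:A} and~\ref{L:D}. Forms $s_\Sigma$ belonging to distinct $G$-orbits in $X$ are linearly independent, by Proposition~\ref{P:local}(b).

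Let $\Gamma=S_2$, and let $r$ orbits $\O'$ be listed. Then $Q$ is the quotient by the products of $\fc^-$ with $r$ independent invariant forms. It is reduced, with components of dimensions $c_\Gamma$ and $\dim\fc-r$. In each row these are the ranks.

Let $\Gamma=S_3$. The first listed slice has three translates, stabilized by the three transpositions $\gamma_i$. As $\Gamma$ commutes with $G$, they belong to distinct $G$-orbits. So they give independent forms $s_1,s_2,s_3$, permuted by $\Gamma$. Write $\fc=\langle s_1,s_2,s_3\rangle\oplus\C^{c_\Gamma-1}\oplus N$, where $N^\Gamma=0$. The relations are
\[
s_i(s_j-s_k)=0\quad(\{i,j,k\}=\{1,2,3\}),\qquad s_i\cdot(1-\gamma_i)N=0.
\]
The first set defines a reduced complete intersection of four lines in $\C^3$, namely the axes and the diagonal. This settles $D_4(a_1)$, where $N=0$.

For $E_7(a_5)$, $E_8(a_6)$ and $E_8(b_5)$ we have $\dim N=2$. The module $N$ is simple. Otherwise $Q$ would have multiplicity one in its top dimension $c_\Gamma+1$, whereas there are two sheets of that rank. Omit the trivial summand. The components are then $\{s=0\}$, the diagonal line, and three planes on each of which only one $s_i$ is nonzero. Grade by the degrees in $s$ and in $N$. If both are positive, the graded piece is spanned by three monomials $s_i^an_i^b$, with $n_i$ spanning $N^{\gamma_i}$. These are independent on the three planes. The other graded pieces also inject into the functions on the components, so $Q$ is reduced. Its orbits of components have dimensions $c_\Gamma+1$, $c_\Gamma$, $c_\Gamma+1$, as required.

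For $E_8(b_6)$, the module $N=\C t$ is the sign module in degree $6$. The second slice gives a form $s_0$ of degree $4$ fixed by the $3$-cycles, which we take to span the trivial summand. So the further relations are $s_it=0$ and $s_0(s_i-s_j)=0$ for $i,j\ge1$. The components are two $\Gamma$-stable planes and the three axes. A bigraded piece of positive degree in both $(s_1,s_2,s_3)$ and $(s_0,t)$ is spanned by one monomial $s_1^as_0^b$, which is nonzero on the $\Gamma$-fixed plane. So $Q$ is reduced, with dimensions $2,2,1$.
\end{proof}

\subsection{Three non-reduced cases}\label{ss:nonred}
The orbit $A_3+A_1$ of $E_6$ is induced from the rigid orbit $(3,2^2,1^3)$ of $D_5$, and it has an isolated module \cite{BG}. We induce this module from the Levi subalgebras $E_6\subset E_7$, $E_6\subset E_8$ and $E_6+A_1\subset E_8$, using the zero orbit of $A_1$. By \cite{dGE} and Proposition~\ref{P:comp}(b), we obtain components of $\cE(\g,e)$ of dimensions $1$, $2$, $1$ for
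\[
(E_7,D_6(a_2)),\qquad(E_8,E_7(a_2)),\qquad(E_8,D_7(a_1))
\]
respectively.

\begin{prop}\label{P:m}
For $(E_7,D_6(a_2))$ and $(E_8,E_7(a_2))$, the variety $\cE(\g,e)$ has no isolated point.
\end{prop}

\begin{proof}
The degrees of $\fc$ are $4,4,4$ and $4,4,8,12$ respectively. In each case there is one sheet, of rank $\dim\fc-1$ \cite{dG}. Take $\O'=A_5+A_1$ and $\delta=4$ in the first case, and $\O'=E_6+A_1$ and $\delta=8$ in the second. By \cite{FJLS} we have $\tS=\C^2$. The ring $\C[\Sigma]$ is generated by the quadrics, which come from $\operatorname{Lie}C'\cong\sl_2$, and the cubics. So $\eta_\xi$ is $k(\xi)$ times evaluation at $0$, and $k\ne0$ by Proposition~\ref{P:local}(b).

On each $\tS_A^\circ$ the moment map of this $\sl_2$ supplies local coordinates. Its Casimir function is therefore Poisson central, and defines $f\in R$ of degree $4$. If $f$ vanishes along $\xi$, the deformation is \'etale over the undeformed nilpotent orbit of $\sl_2$, so it is trivial. Hence we may scale $f$ to have linear part $k$. The four cubic generators have no common zero on $\tS^\circ$. They commute with $f$, so as a vector they are killed by the moment map acting on $V(3)$. Taking the determinant gives $f^2=0$. Thus $K_{\rm red}$ is the smooth hypersurface $f=0$ in $\fc^*$, and $J=fJ'$ with $f\in J'$.

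We have $\g=\g_2\oplus\mathfrak k\oplus(\C^7\otimes U)$, with $\mathfrak k$ of type $C_3$ or $F_4$. The element $e'$ is the sum of a long root vector of $\g_2$ and a principal nilpotent of $\mathfrak k$, under which $U=V(\delta)\oplus V(2\delta)$. Write $(i,j)$ for a copy of $V(j)$, under $\operatorname{Lie}C'$, in $\g^{e'}(i)$. Then $\g^{e'}$ consists of
\begin{itemize}
\item $(0,2)$, $(1,3)$, $(2,0)$ from $\g_2$;
\item $(2i,0)$ for the exponents $i$ of $\mathfrak k$;
\item $(i-1,1)$, $(i,2)$, $(i+1,1)$ for $i=\delta,2\delta$.
\end{itemize}
The $(2,0)$ in $\g_2$ is the bracket of $(1,3)$ with itself. The action of $\g_2$ on $\C^7$ shows that $(\delta,2)$ is the bracket of $(1,3)$ and $(\delta-1,1)$.

Let $\xi$ have degree $\delta$, with $k(\xi)=0$. The equivariant derivation $\varphi_\xi$ kills $(i,j)$ unless $i-j=\delta-2$. So it is determined by its values on $(\delta-1,1)$ and, in $E_7$, on the $(2,0)$ in $\mathfrak k$. Such $\xi$ form a space of dimension $2$ in $E_7$ and $1$ in $E_8$. Hence some $\varphi_\xi$ is nonzero on $(\delta-1,1)\subseteq\fa$, and its values there are linear functions.

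Proposition~\ref{P:local}(c), with $b$ linear, now gives $k\tau\in J_2$ for some $\tau$ independent of $k$. So $J'$ contains elements with linear parts $k$ and $\tau$, and $S(\fc)/J'$ has $\dim\fc-2$ generators. The nilradical $fR$ is cyclic over this ring, and Lemma~\ref{L:crit}(b) applies.
\end{proof}

\begin{prop}\label{P:mu}
For $(E_8,D_7(a_1))$, the variety $\cE(\g,e)$ has no isolated point.
\end{prop}

\begin{proof}
Take $\O'=E_8(b_6)$. By \cite{FJLS2}, the slice $S'\cap\overline\O$ is irreducible, and its functions are those on the $A_3$ singularity with the degree $2$ part omitted. The group $C'=S_3$ acts through the binary dihedral group of order $24$.

Let $t\in R$ be the generator of degree $2$, and let $s$ be the form from the slice at $E_7(a_3)$. The universal deformation of $X/\Gamma$ identifies $\C[K^\Gamma]=R/(t)$ with $\Lambda=\C[s,a,c]$, where the $A_3$ singularity deforms to
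\[
x_0y_0=f(z)=(z^2-a)^2+c.
\]
The slice $\tS$ is the double cover $xy=z^2$. Otherwise the universal deformation of $X$ would give a subvariety of $K$ of dimension at least $3$ not contained in $K^\Gamma$, contrary to the ranks.

Let $\xi$ be dual to $t$. The derivation $\varphi_\xi$ takes values in functions that are odd in $(x,y)$. It is equivariant for $\Z/3\subset C'$, which scales $x$ by a primitive cube root of unity. By the proof of Proposition~\ref{P:reduced}, $\C[S']$ has five Poisson generators. Three of them, of degrees $4,4,6$, are $\Z/3$-invariant. These are killed by $\varphi_\xi$, as there are no odd invariant functions of degree at most $4$. The other two restrict to $x^2$ and $y^2$. Exchanging $x$ and $y$ if necessary, the generator $B$ restricting to $x^2$ has $\varphi_\xi(B)=\alpha y$ with $\alpha\ne0$. Let $A$ be an invariant generator restricting to $z^2$.

We work over $R/(t^2)=\Lambda\oplus\Lambda t$, modulo a high power of $\m$. Over $\Lambda$, the deformation of $\tS^\circ$ has charts with coordinates $(x^{\pm1},z)$ and $(y^{\pm1},z)$. They are glued by
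\[
xy=\sqrt f=z^2-a+\tfrac12cz^{-2}+\tfrac12ac\,z^{-4}+\big(\tfrac12a^2c-\tfrac18c^2\big)z^{-6}+\cdots.
\]
Over $\Lambda\oplus\Lambda t$ the gluing is modified by an odd symplectic vector field. It is Hamiltonian, because the de Rham cohomology of the overlap is even. We may take the Hamiltonian $\theta$ homogeneous, and zero modulo $\m^2$ since $\eta_\xi=0$. Let $x^{-3}F(z)$, with $F\in\Lambda t[z^{\pm1}]$, be its component of $x$-weight $-3$.

As $A$ and $B$ give global functions, $\{\theta,z^2\}$ and $\{\theta,x^2\}$ are differences of degree $4$ functions on the two charts, with coefficients in $\Lambda t$. The second chart has no such function of weight $-3$, so the first bracket shows that $zF$ is a polynomial. The second bracket, in weight $-1$, shows that $2F'\pm\alpha t\sqrt f$ is a polynomial. So the coefficients of $z^{-4}$ and $z^{-6}$ in $t\sqrt f$ vanish. That is, $tac=tc^2=0$ in $R/(t^2)$.

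Write $J=tJ'$. By the above and Lemma~\ref{L:A}, $J'$ contains homogeneous elements congruent modulo $t$ to $s$, $ac$ and $c^2$. Call the first $s'$. Inside the affine $3$-space $s'=0$, the two-dimensional components of $K$ are defined by one equation $g$. It divides the other two elements, so after scaling $g\equiv c$ modulo $t$. Thus $J'\supseteq(s',ga',gc')$, with $a'\equiv a$ and $c'\equiv c$ modulo $t$. The nilradical of $R$ is generated by $tg$, which is killed by $s'$, $a'$ and $c'$. So Lemma~\ref{L:crit}(b) applies with $d=1$.
\end{proof}

\section{The special piece of $E_8(a_7)$}\label{S:CM}

Let $\g$ be of type $E_8$. Let $e''$ have type $A_4+A_3$, with Slodowy slice $S''$, and put $\cW=U(\g,e'')$. By \cite{FJLS2}, the intersection of $S''$ with the closure of $E_8(a_7)$ is $(\h\oplus\h^*)/S_5$ as a graded Poisson variety, where $\h$ is the reflection representation. The orbits that meet it correspond to the partitions $\mu=(\mu_1,\dots,\mu_\ell)$ of $5$. The stratum of $\O_\mu$ is the image of an open subset of $T^*\h_\mu$, where $\h_\mu=\{x\in\C^\ell:\sum\mu_ix_i=0\}$. We consider
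\[
\begin{array}{c|cccc}
\mu&(1^5)&(2,1,1,1)&(2,2,1)&(3,1,1)\\ \hline
\O_\mu&E_8(a_7)&E_7(a_5)&D_6(a_2)&E_6(a_3)+A_1\\
\Gamma&S_5&S_3&S_2&S_2
\end{array}
\]
and put $m=\mu_1$. For $e\in\O_\mu$, the algebra $\g^e(0)$ is semisimple or zero.

The Lie algebra $\g^{e''}$ is generated by $\g^{e''}(0)\cong\sl_2$ and $\g^{e''}(1)\cong V(3)$; see \cite{dG}. Hence $\cW$ has generators $E,F,P$, with $(\ad F)^4P=0$, whose symbols restrict on $T^*\h_\mu$ to
\[
\tfrac12\sum\mu_ix_i^2,\qquad\tfrac12\sum p_i^2/\mu_i,\qquad\sum\mu_ix_i^3.
\]

Let $\cV_\mu$ be the variety of symmetric arrays $(\kappa_{ij})_{i\ne j}$ satisfying
\begin{equation}\label{e:locus}
\kappa_{ij}(\kappa_{ik}-\kappa_{jk})=0\ \ (i,j,k\text{ distinct}),\qquad
\kappa_{ij}\Big(\kappa_{ij}-\frac{m+1}{m^2}\Big)=0\ \ (\mu_i\ne\mu_j).
\end{equation}
We view functions on $\h_\mu$ as translation invariant functions on $\C^\ell$, write $x_{ij}=x_i-x_j$, and put
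\[
L_\kappa=\frac12\sum_i\frac{\partial_i^2}{\mu_i}-\sum_{i<j}\frac{\kappa_{ij}\mu_i\mu_j}{x_{ij}^2}.
\]

\begin{theorem}\label{T:CM}
For each $\kappa\in\cV_\mu$ there is a homomorphism $\psi_\kappa$ from $\cW$ to rational differential operators on $\h_\mu$, with
\[
E\mapsto\tfrac12\sum\mu_ix_i^2,\qquad F\mapsto L_\kappa,\qquad P\mapsto\sum\mu_ix_i^3.
\]
These homomorphisms define a bijective morphism $\cV_\mu\to\cE(\g,e)$. Arrays that differ by a permutation of equal parts of $\mu$ give $\Gamma$-conjugate modules.
\end{theorem}

The equations \eqref{e:locus} are a form of the locus equations of \cite{CFV}. The use of a cubic integral in Step 3 below follows \cite{OOS}, and the restriction in Step 4 is the one used in \cite{SV,Fe}.

\begin{proof}
\emph{Step 1: completion.} Fix $x^0\in\h_\mu$ with distinct coordinates, and take $e\in S''$ to be the image of $(x^0,0)$. We form Rees algebras with $\hbar$ of degree $1$, so that commutators are divisible by $\hbar^2$, and complete them at $e$. Losev's decomposition theorem (\cite[Theorem~1.2.1]{LoQS}, \cite[\S2.3]{LoFD}) expresses $U(\g)^\wedge_\hbar$ as the completed tensor product of a formal Weyl algebra with $U(\g,e)_\hbar^\wedge$. It also expresses it as such a product with $\cW_\hbar^\wedge$.

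Closed $\hbar$-saturated ideals in the three algebras therefore correspond. So do those stable under the Euler derivations, since these differ by derivations $\hbar^{-2}\ad u$. Thus $\cE(\g,e)$ is in bijection with the Euler-stable $\hbar$-flat quotients $\cD$ of $\cW_\hbar^\wedge$ such that $\cD/\hbar\cD$ is the completed local ring $\C[[x-x^0,p]]$ of the stratum.

Let $\cV'_\mu$ be the closed set of all arrays $\kappa$ for which $\psi_\kappa$ exists. The symbols of $E,F,P$ Poisson generate $\gr\cW$. So $\psi_\kappa$ is filtered, with $x_i$ and $\partial_i$ in degree $1$, and its completion is such a quotient $\cD$. This depends polynomially on $\kappa$, and gives a morphism $\cV'_\mu\to\cE(\g,e)$.

If $I$ is the resulting primitive ideal, then $\psi_\kappa$ kills the ideal of $\cW$ attached to $I$. Suppose that two arrays give the same kernel, with ideals $I$ and $I'$. Then the associated variety of $I+I'$ contains $\O_\mu$, so $I=I'$. This proves the assertion about permutations.

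\smallskip\noindent
\emph{Step 2: normal form.} Combine the Kazhdan grading with the torus of $\sl_2$, so that $x,p,\hbar$ have weights $0,2,1$. This action fixes $e$, so it acts on any $\cD$. The weight zero part of $\cD$ is $\C[[x-x^0]]$. The sum of the even weight spaces, at $\hbar=1$, is the algebra of differential operators on this formal disc. The elements $E$ and $P$ have weight zero, so their images are as stated. In orthonormal coordinates $y_i$ on $\h_\mu$, the image of $F$ is
\[
L=\tfrac12\sum\nabla_i^2-V,\qquad\nabla_i=[L,y_i],
\]
for a connection $\nabla$ and a function $V$. Both $V$ and the curvature of $\nabla$ are determined by $\cD$. In particular $\cV'_\mu\to\cE(\g,e)$ is injective.

The curvature is independent of the module. Indeed, $\g^e(0)$ is perfect, so all graded homomorphisms $U(\g,e)_\hbar\to\C[\hbar]$ agree modulo $\hbar^3$. So $\cD/\hbar^3\cD$, with the bracket $\{\,,\}=\hbar^{-2}[\,,]$, is a fixed quotient of $\cW_\hbar^\wedge$. The element $\{\{F,y_i\},\{F,y_j\}\}$ of this quotient is $\hbar^2$ times the curvature.

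Suppose for now that $\cV'_\mu\ne\varnothing$. Then the curvature is always zero, and we may take $\nabla_i=\partial/\partial y_i$. The $\sl_2$ relations make $V$ homogeneous of degree $-2$.

\smallskip\noindent
\emph{Step 3: the equations.} The operator $(\ad L)^3\sum\mu_ix_i^3$ commutes with $L$ and is skew-adjoint. Pass to $\C^\ell$, so that $L=\frac12\sum\mu_i^{-1}\partial_i^2-V$. Scaling this operator and adding a polynomial in $L$ and $\sum\partial_i$, we obtain an operator
\[
L'=\tfrac13\sum\mu_i^{-2}\partial_i^3-\sum\mu_i^{-1}\big(w_i\partial_i+\tfrac12\partial_i(w_i)\big)
\]
commuting with $L$, where the $w_i$ are homogeneous of degree $-2$. The second order part of $[L,L']=0$ reads
\[
\partial_iw_i=\partial_iV,\qquad\partial_iw_j+\partial_jw_i=0\quad(i\ne j).
\]
For distinct $i,j,k$, the expression $\partial_i\partial_jw_k$ is symmetric in $i,j$ and skew in $j,k$, so it vanishes. Hence $\partial_i\partial_j\partial_kV=0$. By translation invariance and homogeneity, $\partial_i\partial_jV$ is a multiple of $x_{ij}^{-4}$. It follows that
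\[
V=\sum_{i<j}a_{ij}x_{ij}^{-2},\qquad w_i=\sum_{j\neq i}a_{ij}x_{ij}^{-2}
\]
for constants $a_{ij}=a_{ji}$. In each formula the remaining ambiguity is an affine function, which is zero by homogeneity.

The constant term of $[L,L']=0$ is now
\[
\sum_{i<j}\Big(\frac1{\mu_i}-\frac1{\mu_j}\Big)\frac{a_{ij}(a_{ij}-\mu_i^{-1}-\mu_j^{-1})}{x_{ij}^5}
+\sum_{i,j,k\text{ distinct}}\frac{a_{ij}a_{ik}}{\mu_i\,x_{ij}^3x_{ik}^2}=0.
\]
Put $a_{ij}=\kappa_{ij}\mu_i\mu_j$. The poles of orders $5$ and $3$ along $x_i=x_j$ give \eqref{e:locus}. So if $\cV'_\mu$ is nonempty, then it lies in $\cV_\mu$ and maps bijectively onto $\cE(\g,e)$.

\smallskip\noindent
\emph{Step 4: existence.} The equations \eqref{e:locus} say that the indices split into blocks $B$, with $\kappa_{ij}=\kappa_B$ inside a block and $\kappa_{ij}=0$ between blocks. They also require $\kappa_B=(m+1)/m^2$ whenever $B$ contains unequal parts.

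Let $\mu=(1^5)$. Restricting a filtered quantization of $\C[\O_\mu]$ to $S''$ gives a map from $\cW$ to a filtered quantization of $\C[\h\oplus\h^*]^{S_5}$. The latter is a spherical rational Cherednik algebra \cite[\S3]{LoOM}. Its Dunkl embedding gives $\psi_\kappa$ with all $\kappa_{ij}$ equal, so $\cV'_\mu\ne\varnothing$.

Up to $S_5$, the components of $\cV_\mu$ are two planes, with block sizes $(3,2)$ and $(2,2,1)$, and two lines, with block sizes $(5)$ and $(4,1)$. The orbit $E_8(a_7)$ has rigid data with Levi types $A_5+A_1$, $D_6$, $A_4+A_3$ and $D_5+A_2$ \cite{dGE}. By Proposition~\ref{P:comp}(b), these give four $\Gamma$-orbits of components of $\cE(\g,e)$, of dimensions $2,2,1,1$. Since $\cV'_\mu$ is closed and $S_5$-stable, it equals $\cV_\mu$.

Now let $m>1$. Let $\kappa\in\cV_\mu$ be such that $\kappa_B=(m+1)/m^2$ for every block containing a part $m$; this is no condition on singleton blocks. Choose $c_B$ with $c_B(c_B+1)=\kappa_B$, taking $c_B=1/m$ if $B$ contains a part $m$. Replacing each index $i$ by a cluster of $\mu_i$ indices gives a point of $\cV_{(1^5)}$. After conjugation by $\prod x_{ij}^{c_B}$, its operator is
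\[
\tfrac12\sum\partial_i^2-\sum_Bc_B\sum_{i<j\text{ in }B}\frac{\partial_i-\partial_j}{x_{ij}}.
\]
This acts on functions near $x^0$ that are symmetric in each cluster. Consider the squared distance to the diagonal of a cluster of size $m$. The operator sends it to a function with value $m-1-c_Bm(m-1)=0$ on $\h_\mu$. So the operator preserves the symmetric functions vanishing on $\h_\mu$. So do $E$ and $P$, and hence $\cW$ acts on functions on $\h_\mu$.

There $F$ acts by
\[
\tfrac12\sum\frac{\partial_i^2}{\mu_i}-\sum_{i<j}\frac{k_{ij}}{x_{ij}}\Big(\frac{\partial_i}{\mu_i}-\frac{\partial_j}{\mu_j}\Big),
\]
where $k_{ij}=c_B\mu_i\mu_j$ inside a block and $k_{ij}=0$ otherwise. Conjugation by $\prod x_{ij}^{k_{ij}}$ removes the first order terms. The three-body terms cancel, because the cyclic sum of $(x_{ij}x_{ik})^{-1}$ is zero. The two-body coefficient is $\frac12k_{ij}(k_{ij}+1)(\mu_i^{-1}+\mu_j^{-1})$, which equals $\kappa_B\mu_i\mu_j$ for each of the pairs of parts $(1,1)$, $(m,1)$ and $(m,m)$. Thus $\kappa\in\cV'_\mu$.

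This covers all of $\cV_\mu$, except for the line $\kappa_{13}=\kappa_{23}=0$ when $\mu=(2,2,1)$. That line is the only curve in $\cV_\mu$, and $\cE(\g,e)$ contains a curve because $\O_\mu$ is induced. So $\cV'_\mu=\cV_\mu$ in every case.
\end{proof}

\begin{cor}\label{C:CM}
For $E_8(a_7)$ the variety $\cE(\g,e)$ has no isolated point. For $D_6(a_2)$ and $E_6(a_3)+A_1$ its isolated points form two $\Gamma$-orbits, of sizes $1$ and $2$. For $E_7(a_5)$ they form two $\Gamma$-orbits, of sizes $1$ and $3$. Each $\Gamma$-fixed isolated point $M$ satisfies $\operatorname{Ext}^1_{U(\g,e)}(M,M)=0$.
\end{cor}

\begin{proof}
The variety $\cV_{(1^5)}$ is a union of lines and planes, which gives the first claim. The other $\cV_\mu$ are unions of lines and points. A nonconstant morphism from a line to an affine variety has closed image, so isolated points correspond under Theorem~\ref{T:CM}. In terms of blocks they are
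\[
\begin{array}{c|c|l}
(2,2,1)&\{2,2,1\}&\{2,1\},\{2\}\ \text{ in two ways}\\
(3,1,1)&\{3,1,1\}&\{3,1\},\{1\}\ \text{ in two ways}\\
(2,1,1,1)&\{2,1,1,1\}&\{2,1,1\},\{1\}\ \text{ in three ways.}
\end{array}
\]
In each row the points of the last column are $\Gamma$-conjugate. The group $S_2$ has no orbit of size $3$, and $S_3$ has none of size $4$. So the remaining point is fixed.

A self-extension of $M$ is a homomorphism $U(\g,e)\to\C[\eps]/(\eps^2)$. Steps 1--3 apply unchanged with these coefficients, and show that it is determined by a solution of \eqref{e:locus} over $\C[\eps]/(\eps^2)$. At the fixed point all $\kappa_{ij}$ are invertible, so \eqref{e:locus} forces them all to equal $(m+1)/m^2$. Hence the extension splits.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:comp}(a), we must find the $\Gamma$-orbits of isolated points in $\cE(\g,e)$. In classical types there are none, by \cite[Theorem~1.1]{GTW}. So let $\g$ be exceptional.

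If $\O$ lies in a unique sheet and its rank is $\dim\fc$, then $R$ is a polynomial ring, and Lemma~\ref{L:crit} shows that there are no isolated points. By \cite{dG}, this covers every orbit in a unique sheet except six: $C_3(a_1)$ in $F_4$; $A_3+A_1$ in $E_6$; $D_6(a_2)$ in $E_7$; and $D_6(a_2)$, $E_6(a_3)+A_1$, $E_7(a_2)$ in $E_8$.

The remaining orbits in types $G_2$, $F_4$ and $E_6$ are treated in \cite[\S4]{BG}. Isolated points occur only for $C_3(a_1)$, in $\Gamma$-orbits of sizes $1$ and $2$, and for $A_3+A_1$, where there is one. The remaining orbits in types $E_7$ and $E_8$ are covered by Proposition~\ref{P:reduced} with Lemma~\ref{L:crit}, by Propositions~\ref{P:m} and~\ref{P:mu}, and by Corollary~\ref{C:CM}. This gives the table.

Finally, let $M$ be a $\Gamma$-fixed isolated point from Corollary~\ref{C:CM}, with ideal $I$. Suppose that $I=\Ind_\p^\g I_0$, with $\p$ proper and $I_0$ primitive, and let $M_0$ be a simple module corresponding to $I_0$. The ideal of $U(\g,e)$ attached to $I$ is the annihilator of $M$, and it kills $\Phi(M_0)$. So $\Phi(M_0)$ is a direct sum of copies of $M$. By Corollary~\ref{C:CM} it has no nontrivial deformations. But twisting $M_0$ by $\z(\l)^*$ deforms it with nonconstant central character, a contradiction.
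\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
By transitivity of induction, every Losev--Premet ideal is induced from a rigid one in some Levi subalgebra $\l$. The latter is rigid in each simple factor of $\l$. If its orbit is not rigid, Theorem~\ref{T:main} leaves two possibilities. Either $\l=\g$ and $\O$ is in the table, or $\l$ is proper and has a factor $E_6$ carrying the orbit $A_3+A_1$. The second possibility gives exactly the three orbits of \S\ref{ss:nonred}. So (b) implies (a).

Conversely, (a) fails for the orbits in the table. For each of the other three, \S\ref{ss:nonred} gives a component of $\cE(\g,e)$ whose dimension is not the rank of any sheet containing $e$. By Proposition~\ref{P:comp}(b), its general point is not induced from a rigid orbit.
\end{proof}

\end{document}
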